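\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\Hb}{\overline{\mathcal{H}}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Khovanov homology of alternating links]{The support of Khovanov homology for alternating links, by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lee's theorem on the support of the Khovanov homology of alternating links. One explicit change of basis in characteristic two takes the place of the induction on crossings.
\end{abstract}

\maketitle

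\section{Introduction}

In \cite{L}, Lee proved the following theorem about the invariant of \cite{K}, settling a conjecture of Bar-Natan, Garoufalidis, and Khovanov \cite{B,G}.

\begin{thm}
\label{thm:main}
Let $L$ be an oriented non-split alternating link of signature $\sigma(L)$. There are integers $p\leq m$ such that
\[ Kh(L)=\sum_{i=p}^{m}\bigl(a_i\,t^iq^{2i-\sigma(L)-1}+b_i\,t^iq^{2i-\sigma(L)+1}\bigr),
\qquad a_p=b_m=1 . \]
\end{thm}

The proofs in \cite{L,AP,MO} use induction and the skein exact sequence. Those in \cite{W,CK} resolve the diagram recursively into twisted unknots, whose complexes are computed by Reidemeister moves. The proof below works with a single diagram, and needs no induction, exact sequence, or computation of a Reidemeister move. In characteristic two, we conjugate the differential to a block triangular matrix whose diagonal blocks are exact, except at the resolutions consisting of one circle. Comparing ranks then gives the two lines.

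The closest earlier work is that of Roberts \cite{R} and Jaeger \cite{J}, which gives a spanning tree complex for the reduced mod $2$ homology of a knot, and hence its thinness when the knot is alternating. Our diagonal blocks are instances of Roberts' twisting, and each factor of our conjugation is Jaeger's map for sliding a weight past a crossing. Attaching the weights to crossings is an idea of Baldwin and Levine \cite[\S2]{BL} from knot Floer homology. What we add is to combine these into one identity on the unreduced complex of any link, and to replace the spanning tree complex by a rank inequality. Sections \ref{sec:color} and \ref{sec:sign} contain known facts (see \cite[\S7.7]{K}, \cite{L}, \cite{T}), which we prove again. Besides Khovanov's construction, the only result we quote is the Gordon--Litherland signature formula.

\begin{rmk}
\label{rmk:conv}
Our conventions are as follows. A diagram $D\subset S^2$ has a set $\I$ of $c$ crossings, of which $x$ are negative and $y$ are positive. The $0$-resolution of a crossing respects the orientation exactly when the crossing is positive. The right-handed trefoil has signature $-2$.

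For $S\subset\I$, let $D(S)$ be the result of $1$-resolving the crossings in $S$ and $0$-resolving the others. Let $k(S)$ be its number of circles, and let $o=k(\emptyset)$. With one variable for each circle $Z$ of $D(S)$, put
\[ \Cb_S=\mathbb{Z}[X_Z]/(X_Z^2),\qquad \Cb=\textstyle\bigoplus_S\Cb_S . \]
A monomial of degree $r$ in $\Cb_S$ has bidegree $(i,j)=(|S|,\ |S|+k(S)-2r)$.

Changing the resolution at one crossing either merges two circles $Z,Z'$ into a circle $Y$, or splits $Y$ into $Z,Z'$. The corresponding \emph{saddle maps} $\mu$ and $\Delta$ are linear over the variables of the other circles. The merge $\mu$ is the ring map sending $X_Z$ and $X_{Z'}$ to $X_Y$. The split is given by $\Delta(1)=X_Z+X_{Z'}$ and $\Delta(X_Y)=X_ZX_{Z'}$. Thus, as multiplication operators,
\begin{equation}
\label{eq:saddle}
\Delta\mu=X_Z+X_{Z'},\qquad \mu\Delta=2X_Y .
\end{equation}
Saddle maps at different crossings commute, in whichever direction each is taken: this is the commutativity of Khovanov's cube, for $D$ or for $D$ with some crossings switched. The differential $d$ is a signed sum of the saddle maps $\Cb_S\to\Cb_{S\cup\{e\}}$, $e\notin S$. Its cohomology is $\Hb$, and by \cite{K} the polynomial
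\[ Kh(L)=\sum_{i,j}t^{\,i-x}q^{\,j+y-2x}\dim_{\mathbb{Q}}(\Hb^{i,j}\otimes\mathbb{Q}) \]
depends only on the oriented link $L$.
\end{rmk}

\section{Checkerboard coloring of an alternating diagram}
\label{sec:color}

In this section and the next, $L$ is as in Theorem \ref{thm:main}, and $D$ is an alternating diagram of $L$ with the fewest crossings. It is connected because $L$ is non-split. The four corners at each crossing lie in four different regions, since otherwise the crossing could be untwisted, leaving a smaller alternating diagram.

Color the regions in checkerboard fashion. The $0$-resolution of a crossing separates the two corners of one color and joins the other two. Since $D$ alternates, it separates the same color at both ends of any edge. Since $D$ is connected, it separates the same color at every crossing. Call this color black.

The circles of $D(\emptyset)$ are then the boundaries of the black regions, and the circles of $D(\I)$ are the boundaries of the white regions. By Euler's formula,
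\begin{equation}
\label{eq:euler}
o+k(\I)=c+2 .
\end{equation}

\begin{prop}
\label{prop:one}
If $D(S)$ is a single circle, then $|S|=o-1$.
\end{prop}

\begin{proof}
Changing one resolution changes the number of circles by one. Starting from $D(\emptyset)$, we get $|S|\geq o-1$. Starting from $D(\I)$, we get $c-|S|\geq k(\I)-1$, which by \eqref{eq:euler} says $|S|\leq o-1$.
\end{proof}

\begin{lemma}
\label{lemma:ends}
$\Hb^{0,-o}\cong\mathbb{Z}$ and $\Hb^{c,\,2c-o+2}\cong\mathbb{Z}$.
\end{lemma}

\begin{proof}
The group $\Cb^{0,-o}$ is generated by $\prod_ZX_Z\in\Cb_\emptyset$. Each crossing meets two different black regions, so every saddle map out of $\Cb_\emptyset$ is a merge, and kills this generator. There is nothing in degree $i=-1$.

By \eqref{eq:euler}, the group $\Cb^{c,\,2c-o+2}$ is generated by $1\in\Cb_\I$. Each crossing meets two different white regions, so every saddle map into $\Cb_\I$ is a split, and its values have no constant term. There is nothing in degree $i=c+1$.
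\end{proof}

\section{Signature from the coloring}
\label{sec:sign}

We recall the formula of Gordon and Litherland, with the Goeritz matrix written as a quadratic form on the black regions.

\begin{thm}[{\cite[Theorem 6]{GL}}]
Take a connected, checkerboard colored diagram of an oriented link, in which each crossing $e$ meets two different black regions $B_e,B'_e$. Put $\eta(e)=1$ if the $0$-resolution of $e$ separates the black corners, and $\eta(e)=-1$ otherwise. Say that $e$ has type II if its oriented resolution separates the black corners. On the real functions $u$ on the set of black regions, modulo constants, let
\[ G(u)=\sum_e\eta(e)\bigl(u(B_e)-u(B'_e)\bigr)^2 . \]
Then the signature of the link is $\operatorname{sign}G-\sum_{e\text{ of type II}}\eta(e)$.
\end{thm}

\begin{prop}
\label{prop:sign}
$\sigma(L)=o-1-y$.
\end{prop}

\begin{proof}
In our coloring, every $\eta(e)$ is $1$, and the crossings of type II are the positive ones. As $D$ is connected, $G(u)=0$ forces $u$ to be constant. So $G$ is positive definite, on a space of dimension $o-1$.
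\end{proof}

\section{Proof of the main theorem}

We first treat an arbitrary diagram $D$. Let $F$ be the field of rational functions over $\mathbb{F}_2$ in variables $z_e$, one for each crossing $e$. Write $C_S=\Cb_S\otimes F$ and $C=\bigoplus_SC_S$. For $e\notin S$, let
\[ d_e:C_S\to C_{S\cup\{e\}},\qquad h_e:C_{S\cup\{e\}}\to C_S \]
be the saddle maps at $e$ in the two directions, extended by zero on the other summands. Signs disappear over $F$, so $d=\sum_ed_e$. Put
\[ U=\prod_{e\in\I}(1+z_eh_e). \]
The factors commute, and each has square $1$ because $h_e^2=0$. Hence $U^{-1}=U$.

\begin{lemma}
\label{lemma:conj}
$UdU^{-1}=d+w$, where $w$ acts on each $C_S$ as multiplication by $\sum_Z\lambda_ZX_Z$, and $\lambda_Z$ is the sum of the $z_e$ over the crossings $e$ that join $Z$ to a different circle of $D(S)$.
\end{lemma}

\begin{proof}
All factors of $U$ other than $1+z_eh_e$ commute with $d_e$. Therefore
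\[ Ud_eU^{-1}=(1+z_eh_e)\,d_e\,(1+z_eh_e)=d_e+z_e(h_ed_e+d_eh_e)+z_e^2\,h_ed_eh_e . \]
By \eqref{eq:saddle}, $\mu\Delta=0$ over $F$. The last term therefore vanishes, since on each summand $h_ed_eh_e$ is $\mu\Delta\mu$, $\Delta\mu\Delta$, or zero.

On $C_S$, the operator $h_ed_e+d_eh_e$ is the saddle map at $e$ followed by its reverse. It is $\Delta\mu=X_Z+X_{Z'}$ if $e$ joins two different circles $Z,Z'$ of $D(S)$, and it is $\mu\Delta=0$ otherwise. Now sum over $e$.
\end{proof}

Note that $w^2=0$, since $(\sum\lambda_ZX_Z)^2=\sum\lambda_Z^2X_Z^2=0$ in characteristic two.

\begin{lemma}
\label{lemma:exact}
If $D$ is connected and $k(S)\geq2$, then $\ker w=\operatorname{im}w$ on $C_S$.
\end{lemma}

\begin{proof}
Choose a circle $Z$ of $D(S)$. Since $D$ is connected, some crossing joins $Z$ to another circle, so $\lambda_Z\neq0$. The derivation $\partial=\partial/\partial X_Z$ is well defined on $C_S$, because $\partial(X_Z^2)=2X_Z=0$. If $wf=0$, then $0=\partial(wf)=\lambda_Zf+w\,\partial f$, so $f\in\operatorname{im}w$.
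\end{proof}

\begin{thm}
\label{thm:support}
Let $D$ be connected. If $\Cb\otimes\mathbb{Q}$ or $\Cb\otimes\mathbb{F}_2$ has nonzero cohomology in bidegree $(i,j)$, then $j-2i=-|S|\pm1$ for some $S$ with $k(S)=1$.
\end{thm}

\begin{proof}
Grade by $n=j-2i$, which equals $k(S)-2r-|S|$ on a monomial of degree $r$ in $C_S$. Every saddle map lowers $k(S)-2r$ by one. So $h_e$ and $U$ preserve $n$, while $d$ and $w$ lower it by two. On the part of degree $n$, for every $n$, we have
\[ \rank_{\mathbb{Q}}d\ \geq\ \rank_Fd\ =\ \rank_F(d+w)\ \geq\ \rank_Fw . \]
The first inequality holds because an integer minor that is nonzero mod $2$ is nonzero. The equality is Lemma \ref{lemma:conj}. For the last inequality, $w$ preserves $i$ and $d$ raises it, so $d+w$ is block triangular with block diagonal $w$.

The dimension of a cohomology group is the dimension of the chain group minus the ranks of the incoming and outgoing maps. Consequently, in each degree $n$,
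\[ \dim H(\Cb\otimes\mathbb{Q},d)\ \leq\ \dim H(\Cb\otimes\mathbb{F}_2,d)\ =\ \dim H(C,d)\ \leq\ \dim H(C,w). \]
By Lemma \ref{lemma:exact}, only the summands $C_S$ with $k(S)=1$ contribute to $H(C,w)$. Such a summand has basis $1,X_Z$, in degrees $n=-|S|\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the diagram $D$ of Section \ref{sec:color}. By Theorem \ref{thm:support} and Proposition \ref{prop:one}, $\Hb\otimes\mathbb{Q}$ is supported on $j-2i=1-o\pm1$. By Proposition \ref{prop:sign}, every term of $Kh(L)$ therefore satisfies
\[ \deg(q)-2\deg(t)=j-2i+y=-\sigma(L)\pm1 . \]
Since $0\leq i\leq c$, the powers of $t$ lie between $p=-x$ and $m=c-x$. The first group of Lemma \ref{lemma:ends} has $i=0$ and $j-2i+y=-\sigma(L)-1$, so $a_p=1$. The second has $i=c$ and $j-2i+y=-\sigma(L)+1$, so $b_m=1$.
\end{proof}

Theorem \ref{thm:main} concerns ranks only, but the proof also recovers the $2$-primary part of Lee's corollary on torsion. It gives no information on odd torsion. Write $\mathcal{H}^{i,j}(L)=\Hb^{\,i+x,\ j-y+2x}$ for the integral Khovanov homology.

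\begin{cor}
With $L$, $p$, $m$ as above, if $\mathcal{H}^{i,j}(L)$ has an element of order two, then $p<i\leq m$ and $j=2i-\sigma(L)-1$.
\end{cor}

\begin{proof}
By universal coefficients, the mod $2$ Khovanov homology is nonzero at both $(i,j)$ and $(i-1,j)$. Hence $i-1$ and $i$ lie between $p$ and $m$. As in the preceding proof, Theorem \ref{thm:support} puts both $j-2i$ and $j-2i+2$ in $\{-\sigma(L)\pm1\}$.
\end{proof}

\end{document}
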